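\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}

\subjclass[2020]{Primary: 20D20, 20D10, 20C20}
\keywords{Sylow subgroups, solvable groups, regular orbits, synchronization}
\title{Sylow synchronization in finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

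\begin{document}

\begin{abstract}
Lisi and Sabatini conjectured that, given Sylow subgroups $P_1,\ldots,P_n$ of a finite group for distinct primes, one element $x$ makes all the intersections $P_i\cap P_i^x$ inclusion-minimal. We prove the conjecture for every finite solvable group. In fact, the minimal intersections can be prescribed in advance, independently for each prime. We deduce bounds on the intersections of nilpotent subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is about the extent to which Sylow intersections for different primes can be controlled by a single conjugation. All groups are finite. For $P\in\Syl_p(G)$ we write
$$\I(P)=\{P\cap P^g : g\in G\}.$$
The following conjecture was made in \cite{LS25}, and is Problem 21.26 in \cite{Kou26}.

\begin{conjecture}[Lisi--Sabatini]\label{conj}
If $P_1,\ldots,P_n$ are Sylow subgroups of $G$ for distinct primes, then for some $x\in G$ each $P_i\cap P_i^x$ is an inclusion-minimal member of $\I(P_i)$.
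\end{conjecture}

Following \cite{LS25}, we say that $G$ has $(*)$ if $O_p(G)\in\I(P)$ for all $p$ and all $P\in\Syl_p(G)$. Lisi and Sabatini proved their conjecture for groups of order $p^\alpha q^\beta$, for metanilpotent groups of odd order, and for symmetric and alternating groups of large degree. Burness and Huang \cite{BH25} treated the non-alternating simple groups. Huang, Lisi, Rizzoli and Sabatini \cite{HLRS26} then completed the symmetric and alternating groups, and proved the conjecture for the solvable groups {\itshape all of whose quotients have $(*)$}. These include the groups of odd order.

We remove the hypothesis on the quotients, and we also strengthen the conclusion.

\begin{theorem}\label{thMain}
Let $G$ be a solvable group, let $p_1,\ldots,p_n$ be distinct primes, and let $P_i,Q_i\in\Syl_{p_i}(G)$. For all $g_1,\ldots,g_n\in G$ there exists $x\in G$ such that
$$P_i\cap Q_i^x\subseteq P_i\cap Q_i^{g_i}\qquad\text{for all } i.$$
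\end{theorem}

The first consequence is obtained by taking $Q_i=P_i$.

\begin{corollary}\label{corConj}
Conjecture \ref{conj} holds for all solvable groups. Moreover, if $J_i$ is any inclusion-minimal member of $\I(P_i)$, for instance one of least order, then there exists $x$ such that $P_i\cap P_i^x=J_i$ for all $i$.
\end{corollary}

The conjecture was motivated by the intersections of nilpotent subgroups, about which we obtain the following.

\begin{corollary}\label{corNilp}
Let $A$ and $B$ be nilpotent subgroups of a solvable group $G\neq1$, let $F=F(G)$, and let $p$ be the least prime dividing $|G|$.
\begin{itemize}
\item[(i)] If $G$ has $(*)$, then $A\cap B^x\subseteq F$ for some $x\in G$.
\item[(ii)] In any case, $|(A\cap B^x)F/F|\leq|AF/F|^{1/p}$ for some $x\in G$.
\end{itemize}
\end{corollary}

We do not settle Conjecture \ref{conj} for non-solvable groups.

As in \cite{HLRS26}, induction leads to a question about stabilizers of translated vectors. Under the hypothesis of that paper the stabilizers lie in one nilpotent group, and the question is answered by \cite[Prop.~2.3]{HLRS26}. In general they neither commute nor have regular orbits. Our substitute is the next result.

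\begin{theorem}\label{thLinear}
Let $r$ be a prime, let $V$ be a finite $\F_r$-space, and let $H\leqslant\GL(V)$ be solvable and irreducible. For each prime $p\neq r$ let $P_p\in\Syl_p(H)$, $I_p\in\I(P_p)$ and $v_p\in V$. Then there are $I_p'\in\I(P_p)$ such that, for every choice of vectors $t_p\in V$, some $w\in V$ satisfies
$$C_{I_p'}(w-t_p)\subseteq C_{I_p}(v_p)\qquad\text{for all } p\neq r.$$
\end{theorem}

The freedom to change $I_p$ is essential (Remark \ref{remChange}). In Section \ref{sec3} we use it to move the intersections for the odd primes into commuting normal subgroups of restricted shape. For the prime $2$, we split $V$ into blocks and use the chief factors of odd order to shrink the group acting on each block. Section \ref{sec4} shows that a block then has room for all the primes, and Section \ref{sec5} puts the blocks together.

\section{Sylow intersections and colorings}\label{sec2}

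\subsection{Intersections as stabilizers}

We start with an extension of \cite[Lem.~2.4]{LS25}.

\begin{lemma}\label{lemStab}
Let $P,Q\in\Syl_p(G)$.
\begin{itemize}
\item[(i)] Let $N\unlhd G$ be a $p'$-group and $D=P\cap QN$. There is $t\in N$ such that $P\cap Q^{tv}=C_D(v)$ for all $v\in N$.
\item[(ii)] Fix a series of normal subgroups of $G$ whose factors are $p$-groups or $p'$-groups. Then $\I(P)$ is the set of point stabilizers of $P$ on the Cartesian product of the $p'$-factors.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Both $D$ and $Q\cap DN$ are Sylow subgroups of $DN$, so $(Q\cap DN)^t=D$ for some $t\in N$. Then $P\cap Q^{tv}=D\cap D^v=C_D(v)$.

(ii) Apply induction to $G/N$, where $N$ is the first term of the series. If $N$ is a $p'$-group, use (i). Otherwise $N$ lies in every member of $\I(P)$ and centralizes the other factors.
\end{proof}

\subsection{Distinguishing colorings}

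Let a group act on a finite set $\Omega\neq\emptyset$. A coloring or a subset of $\Omega$ is {\itshape distinguishing} if its stabilizer acts trivially on $\Omega$. The first lemma is a variant of well-known facts, see \cite{Glu83} and \cite[\S5]{MW93}.

\begin{lemma}\label{lemDist}
Let a $p$-group act on $\Omega$.
\begin{itemize}
\item[(i)] If $p=2$, there are at least three orbits of distinguishing $3$-colorings.
\item[(ii)] If $p$ is odd, there are distinguishing subsets of sizes $a$ and $a+1$ for some $a\leq(|\Omega|-1)/(p-1)$.
\item[(iii)] If $p$ is odd and an invariant partition of $\Omega$ is given, then some distinguishing subset meets each part of size $n$ in at most $1+(n-1)/(p-1)$ points.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii) it is enough to consider an iterated wreath product of groups of order $p$, and we use induction. Part (i) holds because three objects form three unordered pairs. For (ii), put the larger subset in one, respectively two, of the $p$ maximal blocks, and the smaller subset in the others. This replaces $a$ by $pa+1$. For (iii), apply (ii) to the stabilizer of one part in each orbit. In each part use a translate of the larger or of the smaller subset, according to a distinguishing subset of the set of parts.
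\end{proof}

\begin{lemma}\label{lemSubsets}
Let $W\neq0$ be a vector space of odd order and let $T\leqslant\GL(W)$ be a $2$-group. Then $W\setminus\{0\}$ has a distinguishing subset. There are at least three orbits of such subsets, unless $|W|=3$ and $T\neq1$.
\end{lemma}
\begin{proof}
This is clear if $|W|\leq5$. Otherwise there are at least three pairs $\{\pm w\}$, and they have a distinguishing coloring which uses all the colors $0,1,2$. Choose $i$ vectors from each pair of color $i$. An element stabilizing this subset is $\pm1$, and it is not $-1$ because the color $1$ occurs. The permutations of the colors that are realized by $T$ form a $2$-subgroup of $\Sym(3)$, so by permuting the colors we get at least three orbits.
\end{proof}

We need to build several colorings at once. The polynomial method (compare \cite{Alo99}) allows us to treat the points in any order, which may even be decided along the way.

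\begin{lemma}\label{lemGame}
Suppose that a $p$-group $P\leqslant\Sym(\Omega)$ has at least $s\geq1$ orbits of distinguishing $b$-colorings. Fix any finite set of colors, and declare fewer than $s$ orbits of colorings to be forbidden. Let the points be colored one at a time. By excluding at most $b-1$ colors at each step, we can ensure that the final coloring is distinguishing and not forbidden. If no orbit is forbidden, nothing has to be excluded at the first step.
\end{lemma}
\begin{proof}
For a distinguishing coloring $a\colon\Omega\to\{0,\ldots,b-1\}$ set
$$f_a=\sum_{g\in P}\ \prod_{\omega\in\Omega}x_{\omega g}^{a(\omega)}\in\F_p[x_\omega:\omega\in\Omega].$$
Identify the colors with distinct elements of $\overline{\F}_p$. Then $f_a$ vanishes at every coloring that is not distinguishing, because the summands fall into groups of $p$ equal terms. Different orbits give linearly independent $P$-invariant polynomials, so some nonzero linear combination $f$ also vanishes on the forbidden orbits. Since $f$ has degree less than $b$ in each variable, at each step at most $b-1$ values turn it into the zero polynomial. For the last claim take $f=f_a$, and choose the identification after the first color is known.
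\end{proof}

A vector is {\itshape regular} for a group if its stabilizer acts trivially on the module.

\begin{lemma}\label{lemOdd}
Let $D_q\leqslant\GL(V)$ be pairwise commuting $q$-groups, for distinct odd primes $q$, which permute the summands of $V=\bigoplus X_j$. Let $t_q=\sum_j t_{q,j}\in V$, and let the components of $w=\sum_j w_j$ be chosen one at a time. To make $w-t_q$ regular for $D_q$ for all $q$, it suffices to require at each step that
\begin{itemize}
\item[(i)] $w_j-t_{q,j}\in X_j$ is regular for $N_{D_q}(X_j)$, for all $q$;
\item[(ii)] $w_j-t_{p,j}\notin\Delta$, for one prime $p$ and one orbit $\Delta$ of $N_{D_p}(X_j)$, both determined by the previous steps.
\end{itemize}
Condition (ii) is not needed for the first summand treated in each orbit of $\prod D_q$.
\end{lemma}
\begin{proof}
Let $X_j$ be such a first summand, and let $\Omega_q$ be its $D_q$-orbit. These orbits meet pairwise only in $X_j$. Color $X_i\in\Omega_q$ by the $D_q$-orbit of $w_i-t_{q,i}$, and apply Lemmas \ref{lemDist}(ii) and \ref{lemGame} to each $\Omega_q$. An element of $D_q$ fixing $w-t_q$ then acts trivially on $\Omega_q$. Since it commutes with the other groups, it acts trivially on the whole orbit of $X_j$. So it stabilizes all the summands, and it is trivial by (i).
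\end{proof}

\subsection{Linear $p$-groups}

We use the following known results.

\begin{itemize}
\item (Weir \cite{Wei55}.) Let $q$ be an odd prime not dividing the order of the finite field $K$, and let $K'$ be obtained by adjoining the $q$-th roots of unity. A Sylow $q$-subgroup of $\GL_n(K)$ has the form $C\wr S$, with $C\in\Syl_q(K'^\times)$ and $S\in\Syl_q(\Sym(m))$. It acts monomially on $K'^m$ and trivially on a complement.
\item (Carter--Fong \cite{CF64}.) Let $r$ be odd. A Sylow $2$-subgroup of $\GL_n(r)$ preserves a direct decomposition into planes and at most one line, and one into lines if $r\equiv1\pmod4$. A Sylow $2$-subgroup of $\Sp_{2n}(r)$ is the wreath product of a generalized quaternion subgroup of $\SL_2(r)$ with a Sylow $2$-subgroup of $\Sym(n)$.
\item (Kov\'acs--Praeger \cite{KP89}.) A $p$-subgroup of $\Sym(n)$ is generated by at most $n/p$ elements.
\end{itemize}

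In Weir's description, if $C\neq K'^\times$, then two cosets of $C$ and Lemma \ref{lemDist}(ii) provide a regular vector. In particular, in a coprime action of a $q$-group on a vector space, regular vectors exist unless the characteristic is $2$ and $q$ is a Mersenne prime. This goes back to It\^o \cite{Ito58} and Passman \cite{Pas66}. Regular vectors also exist for abelian groups acting coprimely.

Now let $q$ be a Mersenne prime, and let a $q$-group $Q$ act on an $\F_2$-space $L$. A {\itshape frame} is a direct decomposition into subspaces of order $q+1$, which we call its {\itshape lines}. By Weir's description, $[L,Q]$ has a $Q$-invariant frame. Given a $Q$-invariant frame and a $Q$-invariant partition of its lines, we call $w$ {\itshape sparse} if its components vanish exactly on a set of lines as in Lemma \ref{lemDist}(iii). Then $C_Q(w)$ stabilizes all the lines, induces an abelian group, and is trivial on each line where $w$ has a nonzero component. Every part of size at least $2$ contains such a line.

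\section{The odd primes}\label{sec3}

\begin{proposition}\label{propOdd}
Let $H$ be solvable. For each odd prime $q$ there is a normal $\{2,q\}$-subgroup $M_q\supseteq O_q(H)$, generated by $q$-elements, with the following properties.
\begin{itemize}
\item[(i)] For $Q\in\Syl_q(H)$, some member of $\I(Q)$ lies in $M_q$. If $O_q(H)\in\I(Q)$, or if $q$ is not a Mersenne prime, then $M_q=O_q(H)$.
\item[(ii)] $M_q/O_q(H)$ has a normal Sylow $2$-subgroup $N_q$.
\item[(iii)] $M_q$ centralizes $\Phi(N_q)$, and $N_q/\Phi(N_q)$ is a direct sum of pairwise non-isomorphic nontrivial irreducible $M_q$-modules.
\item[(iv)] If $q>3$, then these modules have order $q+1$, none of them is dual to itself or to another one, and $N_q$ is elementary abelian.
\item[(v)] $[M_p,M_q]=1$ for $p\neq q$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $q$, $Q$ and a chief series of $H$. By a factor we mean a $q'$-factor of this series. If $q>3$ is a Mersenne prime, choose an $H$-invariant frame in each factor of even order that has one. Let $\W$ be a set of factors of even order. Call $w\in\bigoplus\W$ {\itshape tight} if $C_Q(w)$ induces an abelian group on $\bigoplus\W$ and stabilizes the lines of the chosen frames in the members of $\W$. Tight vectors exist, as we can take regular or sparse ones. Call $\W$ {\itshape admissible} if, for every tight $w$, the group $C_Q(w)$ contains a member of $\I(Q)$ which centralizes all the factors outside $\W$. The set of all factors of even order is admissible, by Lemma \ref{lemStab}(ii) and the existence of regular vectors in odd characteristic.

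Take an admissible $\W$ of least size. Let $M=M_q$ be generated by the $q$-elements that centralize the factors outside $\W$ and stabilize the chosen lines in the members of $\W$. Minimality has two consequences.
\begin{itemize}
\item[(a)] If $\emptyset\neq\W'\subseteq\W$ and $w'\in\bigoplus\W'$ is tight, then $C_{Q\cap M}(w')$ acts nontrivially on $\bigoplus\W'$.
\item[(b)] If $W\in\W$, then the centralizer in $Q$ of the other members of $\W$ acts nontrivially on $W$.
\end{itemize}
Indeed, if (a) fails, then adding $w'$ to tight vectors shows that $\W\setminus\W'$ is admissible. If (b) fails and $w$ is tight for $\W\setminus\{W\}$, then $C_Q(w)$ induces an abelian group on $W$. Adding a regular vector for this action shows that $\W\setminus\{W\}$ is admissible.

By (a), $M$ acts nontrivially on each $W\in\W$, so $C_W(M)=0$. Also by (a), $\W=\emptyset$ if $q$ is not a Mersenne prime. Recall that a normal subgroup centralizing all the chief factors of $\ell$-power order is $\ell$-nilpotent. If it is generated by $q$-elements and $\ell\neq q$, it is therefore an $\ell'$-group. So $M$ is a $\{2,q\}$-group, and $M=O_q(H)$ if $\W=\emptyset$. This gives (i).

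Suppose that $M$ does not induce a $q$-group on some $W\in\W$. Then $M$ acts nontrivially on a chief factor of $H/C_H(W)$ of even order. This is isomorphic to some $W'\in\W$ with $C_H(W)<C_H(W')$, against (b). Hence $M/C_M(\bigoplus\W)$ is a $q$-group. Since $C_M(\bigoplus\W)$ is $2$-nilpotent, (ii) follows.

Write $N=N_q$. As $M$ is generated by $q$-elements, $N/\Phi(N)$ is a direct sum of nontrivial irreducible $M$-modules. By the Jordan--H\"older theorem, the members of $\W$ correspond to the $H$-chief factors of $N$ that $M$ does not centralize. A $q$-element centralizing all the chief factors in $N/\Phi(N)$ centralizes $N$. So, by (b), no member of $\W$ corresponds to a chief factor inside $\Phi(N)$. Thus $M$ centralizes $\Phi(N)$, and $N/\Phi(N)\cong\bigoplus\W$ as $M$-modules.

Let $q=3$, and suppose that $\bigoplus\W$ has a homogeneous $M$-component $B=U^m$, with $U$ irreducible and $m\geq2$. The field $K=\mathrm{End}_M(U)$ contains $\F_4$, and $C=\mathrm{Aut}_M(B)\cong\GL_m(K)$. The group generated on $B$ by $C$ and $N_Q(B)$ equals $DC$, where $D$ consists of its elements of the form $(g,\ldots,g)$ with $g\in\GL(U)$. It has a Sylow $3$-subgroup generated by some $D_3\in\Syl_3(D)$ and a monomial Sylow $3$-subgroup of $C$. Since $D_3$ contains the $3$-part of $K^\times$, this Sylow subgroup preserves the frame made of $m$ copies of a $D_3$-invariant frame of $U$. After conjugating, we get an $N_Q(B)$-invariant frame of $B$ in which each line is mapped to some other line by an element of $C$.

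The sum of all such components $B$ is $\bigoplus\W'$ for some $\W'\subseteq\W$, and we obtain a $Q$-invariant frame of it. Put two lines in the same part if some $M$-automorphism maps one to the other. All the parts have size at least $2$, and an element of $M$ that is trivial on a line is trivial on its whole part. So a sparse vector contradicts (a). This proves (iii) for $q=3$.

Let $q>3$ and $W\in\W$, so that $q\geq7$. We claim that $W$ has an $H$-invariant frame. Start with $W_0=W$, and let $M_0$ denote the group induced on $W_0$ by $N_M(W_0)$. As long as $M_0$ has a noncyclic characteristic abelian subgroup, replace $W_0$ by a homogeneous component for that subgroup. At the end, $W$ is the direct sum of the $H$-translates of $W_0$, the group $N_H(W_0)$ is irreducible on $W_0$, and $M_0\neq1$. By P.~Hall's theorem, $M_0$ is cyclic or a central product of a cyclic and an extraspecial group. A nontrivial central element of $M_0$ fixes no nonzero vector. A noncentral element $g$ is conjugate to all the $gz$ with $z$ central of order $q$, so it fixes a subspace of dimension at most $\dim(W_0)/q$.

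Refine the translates of $W_0$ to a $Q$-invariant frame, partitioned by the translates, with $n$ lines in each part. If $W$ has no $H$-invariant frame, then $n\geq2$ and so $1+(n-1)/6<6n/7$. For a sparse vector $w'$, an element of $C_{Q\cap M}(w')$ is then trivial on more than $n/7$ lines of each part, hence on $W$. This contradicts (a) and proves the claim.

So every member of $\W$ has a chosen frame, and $M$ induces a group of order $q$ on each line. Partition the lines of $\bigoplus\W$ according to their kernels in $M$. The parts of size at least $2$ make up $\bigoplus\W'$ for some $\W'\subseteq\W$, and a sparse vector and (a) show that $\W'=\emptyset$. Hence the kernels are distinct. Moreover no line is self-dual, because $2$ has odd order modulo $q$. Therefore $N/\Phi(N)$ has no nonzero $M$-invariant bilinear form, and $N$ is abelian. Coprime action now gives $\Phi(N)\subseteq C_N(M)=1$. This proves (iii) and (iv).

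For (v), let $3\leq p<q$ and let $W$ be a chief factor of even order not centralized by $M_q$. The groups induced on $W$ by $M_p$ and $M_q$ are normal of coprime orders, so they commute. Hence $M_p$ acts on each line by elements of $\F_{q+1}^\times$, that is, trivially. So every chief factor of even order is centralized by $M_p$ or by $M_q$. By (iii) and coprime action, $M_p$ centralizes $N_q$ and $M_q$ centralizes $N_p$. Thus the $2$-group $M_p\cap M_q$ is central in $M_pM_q$. The commutator of a $p$-element of $M_p$ with a $q$-element of $M_q$ is then central, and so it is trivial.
\end{proof}

\section{Flexible $2$-subgroups}\label{sec4}

For a solvable group $G$ and an odd prime $q$, let $G_q$ be the subgroup generated by the $q$-elements. We call $G$ {\itshape thin} if the $G_q$ are pairwise commuting $\{2,q\}$-groups and each $G_q/O_q(G)$ has a normal Sylow $2$-subgroup, which is abelian for $q>3$. Subgroups and quotients of thin groups are thin.

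In this section $r$ is an odd prime, $X\neq0$ is a finite $\F_r$-space, and $G\leqslant\GL(X)$ is a thin $r'$-group. Let $T$ be a $2$-subgroup of $G$. Suppose we are given $v\in X$, a subgroup $D_q\in\Syl_q(G)$ and a vector $t_q\in X$ for every odd prime $q$, and one odd prime $p$ together with a $D_p$-orbit $\Delta\subseteq X$. Consider the following conditions on $u\in X$:
\begin{itemize}
\item[(F1)] $u-t_q$ is regular for $D_q$, for all $q$;
\item[(F2)] $C_T(u)\subseteq C_T(v)\cap O_2(G)$;
\item[(F3)] $u-t_p\notin\Delta$.
\end{itemize}
We call $T$ {\itshape flexible} if, for all such data, the solutions of (F1)--(F3) are not covered by two $T$-orbits. We call $T$ {\itshape weakly flexible} if the same holds for (F1) and (F2). Both properties pass to subgroups of $T$.

\subsection{Scalars}

\begin{lemma}\label{lemScalar}
Suppose that $G$ has a normal Hall $2'$-subgroup $Z_0$ which spans a field $F$, and that $|F|-1$ is not a power of $2$. If $T$ centralizes $Z_0$, then $T$ is weakly flexible, and it is flexible if $|F|\neq7$. If $|F|=7$, the solutions of (F1)--(F3) are not covered by one $T$-orbit.
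\end{lemma}
\begin{proof}
We have $C_G(Z_0)=Z_0\times O_2(G)$, so (F2) holds for all nonzero vectors of an $F$-line containing $v$. Write $|F|-1=2^az$ with $z\geq3$ odd. These vectors form $z$ orbits under the Sylow $2$-subgroup of $F^\times$, and each $T$-orbit meets at most one of them. After discarding $j\in\{1,2\}$ of the $z$ orbits, we are left with a set $Y=-Y$ of $2^a(z-j)$ nonzero vectors.

Condition (F1) excludes one vector for each prime dividing $|Z_0|$. This is fewer than $2(z-2)$ vectors, so $T$ is weakly flexible. Together, (F1) and (F3) exclude at most $z$ vectors, or else a set $t_p+(\{0\}\cup yZ_0)$ of size $z+1$. In the cases claimed we have $|Y|\geq z+1$, with equality only if $|F|\in\{7,11,13\}$. If $Y$ were equal to the excluded set, summing its elements would give $(z+1)t_p=0$. Then $0=t_p\in Y$, which is false.
\end{proof}

Over $\F_7$ we recover flexibility by passing to a larger space.

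\begin{lemma}\label{lemSeven}
Let $r=7$, and let $G$ permute primitively the summands of $X=X_1\oplus\cdots\oplus X_n$, where $n\geq2$. Suppose that the elements of odd order of $N_G(X_i)$ act on $X_i$ as scalars of $\F_7$. Then every $2$-subgroup $T$ of $G$ is flexible.
\end{lemma}
\begin{proof}
We choose the components $u_i$ in turn, subject to (F1) and (F2) on $X_i$. The $2$-color of $X_i$ is the $T$-orbit of $u_i$, and for odd $q$ its $q$-color is the $D_q$-orbit of $u_i-t_{q,i}$. By Lemma \ref{lemScalar}, at each step we may exclude either two $2$-colors, or one $2$-color and one color for one odd prime. It suffices to make all the colorings distinguishing, while avoiding two given orbits for the prime $2$ and one for $p$. Indeed, the kernel of $G$ on the summands is nilpotent, so (F1)--(F3) then follow.

The socle of a solvable primitive group is self-centralizing and of prime power order. As the $G_q$ commute, at most one of them acts nontrivially on the set of summands. If there is one, we denote its prime by $q$.

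Let $n\geq5$. Then $T$ has at least three orbits of distinguishing subsets. For odd $n$ this follows from Lemma \ref{lemSubsets}. For $n=8$ the action of $T$ is semiregular, and we take subsets of sizes $1,3,5$. For $n>9$, a solvable primitive group has a regular orbit on the power set by Gluck's theorem \cite{Glu83}, \cite[Th.~5.6]{MW93}, and this splits into at least three $T$-orbits. So, by Lemma \ref{lemGame}, only one $2$-color has to be excluded at each step. If $p=q$, apply Lemma \ref{lemGame} to $D_q$ with $s=b=2$. Otherwise, exclude the unwanted $p$-color at the first step, when $q$ requires nothing.

Let $n=3$, and let $T$ stabilize $X_1$. At $X_1$ exclude the two unwanted $2$-colors, and at $X_3$ exclude the $2$-color of $X_2$. If $p=q=3$, exclude at $X_2$ the $3$-color of $X_1$, and at $X_3$ the $3$-color which would complete the unwanted multiset of colors. Otherwise, exclude at $X_2$ the unwanted $p$-color, and at $X_3$ the $3$-color of $X_2$.

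Finally, two points can be given distinct colors, avoiding two given unordered pairs, by excluding one color at the first point and two at the second. To do so, exclude at the first point a color common to the two pairs, if there is one. This settles $n=2$, where $p$ is dealt with at $X_1$. For $n=4$, number the summands so that $D_3$ stabilizes $X_1$ and $T$ preserves the partition $\{1,2\},\{3,4\}$. Apply the rule to the two pairs, colored by their sets of colors, and then inside each pair. The four steps exclude at most $1,2,1,2$ colors for the prime $2$. We deal with $p$ at $X_1$, and at $X_3$ we exclude the $3$-color of $X_2$.
\end{proof}

\subsection{Groups of symplectic type}

Call $G$ {\itshape reduced} if all its abelian normal subgroups act homogeneously on $X$. Primitive linear groups are reduced. Let $G$ be reduced, let $Z$ be a maximal abelian normal subgroup, and set $A=C_G(Z)$ and $S=F(A)$. We write $S_p$ and $Z_p$ for the Sylow subgroups of $S$ and $Z$. The following is standard (see \cite[Cor.~1.10]{MW93} and \cite[Th.~2.1]{YVV}).

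The group $Z=C_G(S)$ is cyclic and spans a field $K$, and $O_q(G)\subseteq S$ for odd $q$. Commutation makes $S_p/Z_p$ a symplectic $\F_p$-space. It has no nonzero totally isotropic $G$-submodule, and so it is completely reducible. The group $A/S$ is faithful on $S/Z$. Writing $|S:Z|=e^2$, we have $|X|=k^e$ for a power $k$ of $|K|$, and every prime divisor of $e$ divides $|K|-1$.

Thinness gives some more information. For odd $q$, the group $G_q$ centralizes $S_p$ for all odd $p\neq q$. If $q>3$ it also centralizes $S_2$, because $[S_2,G_q]$ is abelian and normal, and hence lies in $Z$. So the group induced by $G$ on $S_2/Z_2$ is an extension of a $3$-group $\overline Q$ by a $2$-group, which is faithful on $\overline Q/\Phi(\overline Q)$. If $e$ is even, then $\overline Q\neq1$ and so $r\geq5$. Next, let $q\nmid e$ be odd, and suppose that $q>3$ or $e=1$. Then $G_q$ centralizes all the $S_p$ with $p\neq q$, so $G_q/(G_q\cap Z)$ is abelian. It follows that $G_q$ is a $q$-group, and so $G_q\subseteq Z$. In particular, if $e=1$, then $Z$ contains a Hall $2'$-subgroup of $G$.

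The next proof is a count of fixed vectors in the style of \cite{YVV}. The new point is that we first shrink the $2$-group, which disposes of all the small cases but one.

\begin{proposition}\label{propSymp}
Let $G$ be thin and reduced, with $e>1$ and $(e,k)\neq(2,5)$. Set
$$\Sigma=\overline Q/\Phi(\overline Q)\oplus\bigoplus_{q\ \mathrm{odd}}S_q/Z_q.$$
For every $2$-subgroup $P$ of $G$ there is $\sigma\in\Sigma$ such that $C_P(\sigma)$ is flexible.
\end{proposition}
\begin{proof}
We may assume that $S_2\subseteq P$. Write $e=2^m\prod q^{n_q}$ and $j=\lfloor m/2\rfloor$. Since $\overline Q$ embeds in $C_3\wr\Sym(m)\leqslant\Sym(3m)$, it is generated by $m$ elements. Take Carter--Fong decompositions for $P$ on $\overline Q/\Phi(\overline Q)$ and for $P\cap A$ on each $S_q/Z_q$, and let $\sigma$ have a nonzero component in every summand. We make one exception. If $m=2$ and $|\overline Q|=9$, then $S_2/Z_2$ is the sum of two $\overline Q$-invariant planes, and we take as first component of $\sigma$ a nontrivial element centralizing one of them.

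Let $T=C_P(\sigma)$, let $h=|T\cap A:Z_2|$, and let $\lambda$ be the odd part of $|A:Z|$. Then
\begin{equation}\label{eqOrders}
h\leq4^m\,2^j\,(j!)_2\prod_q(n_q!)_2,\qquad
\lambda\leq|\GL_{2m}(2)|_3\prod_q q^{2n_q}\,|\GL_{\lfloor5n_q/2\rfloor}(2)|_q.
\end{equation}
For the first bound, note that a nonzero vector has a stabilizer of order $2$ in a Sylow $2$-subgroup of $\GL_2(3)$, and a trivial one in a Sylow $2$-subgroup of $\SL_2(q)$. For the second, the group induced by $G_q$ on $S_q/Z_q$ has a normal Sylow $2$-subgroup, which lies in $\Sp_{2n_q}(q)$ and so needs at most $2n_q+n_q/2$ generators. A Sylow $q$-subgroup acts faithfully on its Frattini quotient. Since $|\GL_n(2)|_q\leq2^{6n/5}$ for odd $q$, we get $h\leq e^3$ and $\lambda\leq e^4$.

We look for $u$ that is regular for $T$, lies outside two given $T$-orbits, and satisfies (F1) and (F3). Set $t_2=0$, $D_2=T$, $\mu=h+\lambda+1$ and $d=[K:\F_r]$. Three kinds of vectors $u$ are excluded.

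\smallskip
{\itshape First kind.} These are the $t_\ell$ for the primes $\ell$ dividing $|G|$, the two $T$-orbits, and $t_p+\Delta$. Their number is at most $k+(2h+\lambda)(k-1)d\leq\mu k^2$.

\smallskip
{\itshape Second kind.} Here $u-t_\ell$ is fixed by some $g\in D_\ell\setminus A$ of prime order $\ell$. This requires $d>1$, so $k\geq25$, and also $\ell\leq3$ or $\ell\mid e$. Such a $g$ is semilinear and fixes $k^{e/\ell}$ vectors. For $z\in Z_\ell$, the element $gz$ has order $\ell$ only if $z$ has norm $1$. So there are at most $(\sqrt{|K|}+1)_2\,h$ subgroups $\langle g\rangle$ for $\ell=2$, and at most $\ell\,|A:Z|_\ell$ for odd $\ell$. In total, at most $(\sqrt k+1)\mu k^{e/2}$ vectors are excluded.

\smallskip
{\itshape Third kind.} Here $u-t_\ell\neq0$ is fixed by some $g\in D_\ell\cap A$ of prime order $\ell$, so $g\notin Z$. The number $\nu$ of subgroups of prime order in the groups $(D_\ell\cap A)Z/Z$ satisfies
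$$\nu\leq h-1+(\lambda-1)/2\leq e^4.$$
Over the algebraic closure of $K$, the space $X$ becomes $U\otimes U'$, where $U$ is an irreducible $S$-module of dimension $e$, and $g=g_U\otimes g_{U'}$. Let $\theta e$ be the largest dimension of an eigenspace of $g_U$, and call $\langle gZ\rangle$ {\itshape large} if $\theta>1/2$. The fixed spaces of the elements of $gZ$ are distinct eigenspaces of $g$, each of order at most $k^{\theta e}$. By convexity, $\langle gZ\rangle$ excludes at most $2k^{e/2}$ vectors, plus $k^{\theta e}$ if it is large.

To bound $\theta$, lift to characteristic zero. Let $\tau$ be the absolute value of the trace of $g_U$, and let $i$ be the index of $C=C_{S/Z}(g)$ in $S/Z$. Then $\tau^2$ is the trace of $g$ on $\mathrm{End}(U)$, which is the sum over $C$ of the linear character $s\mapsto[g,s]$. So $\tau\in\{0,e/\sqrt i\}$, and exactly $i$ elements of $gS/Z$ have $\tau\neq0$ (compare \cite{Isa73}). Moreover
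$$\theta\leq\frac{1+(\ell-1)\tau/e}{\ell}.$$
If $g\in S$, then $\tau=0$. If $\ell=2$ and $\tau\neq0$, then $\tau$ is an integer of the same parity as $e$, and a proper divisor of $e$. If $\ell$ is odd and $g\notin S$, then $i\geq3$. Hence $\theta\leq3/4$ in all cases. If $\ell=3$ and $g$ acts nontrivially on $S_2/Z_2$, then $\theta\leq1/2$. To see this, look at the tensor factor of $U$ belonging to $S_2$: either $|[S_2/Z_2,g]|\geq16$ and the displayed bound applies, or $[S_2,g]\cong Q_8$ and $g_U$ has a non-scalar tensor factor of degree $2$. The proportion $\beta$ of vectors of the third kind therefore satisfies
\begin{equation}\label{eqBeta}
\beta\leq2\nu k^{-e/2}+\sum_{\text{large}}k^{-(1-\theta)e}\leq\nu\bigl(2k^{-e/2}+k^{-\lceil e/4\rceil}\bigr).
\end{equation}

\smallskip
{\itshape The case $e\geq5$.} If $e$ is prime, then $h=1$, $\lambda=e^2$, $\nu=e+1$ and $k\geq11$. No subgroup is large, and $\beta<0.1$. The following table is obtained from (\ref{eqOrders}) and (\ref{eqBeta}).
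\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{l*{11}{c}}
\toprule
$e$&6&8&9&10&12&16&18&20&24&27&32\\
\midrule
$k\geq$&7&5&7&11&7&5&7&11&7&7&5\\
$h\leq$&4&128&2&4&32&2048&8&32&128&2&8192\\
$\lambda\leq$&81&81&729&75&243&243&2187&225&2187&59049&729\\
$\beta\leq$&0.32&0.70&0.23&0.04&0.45&0.06&0.07&0.01&0.02&0.04&0.03\\
\bottomrule
\end{tabular}
\end{center}
We used the last expression in (\ref{eqBeta}), except in four columns. For $e=6$, a large subgroup centralizes $S_2/Z_2$ and induces transvections on $S_3/Z_3$, so there are at most $3$ of them. For $e=9$, a large subgroup of order $3$ has $i\leq9$, so there are at most $1+4\cdot9$ large subgroups. For $e=8$ and $e=16$, the large subgroups have order $2$ and come from at most $1$ and $7$ cosets of $S$ respectively. Each such coset contributes at most $(e/\tau)^2k^{-(e-\tau)/2}\leq4k^{-e/4}$.

For the remaining $e\geq5$, one of the following holds: $e\in\{14,15\}$ and $k\geq29$; $e\geq21$ and $k\geq11$; $e\geq36$ and $k\geq7$; $e\geq64$ and $k\geq5$. In each case $\nu\leq e^4$ gives $\beta<1/2$. Finally, the first two kinds together have proportion less than $0.1$. This follows from the above values of $h$ and $\lambda$ if $e\leq9$, and from $\mu\leq2e^4$ if $e\geq10$. So some vector is not excluded.

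\smallskip
{\itshape The case $e=4$.} By the choice of $\sigma$, the group $T$ centralizes a nondegenerate plane of $S/Z$. So $(T\cap A)/Z_2$ embeds in $C_2^2\times D_8$ and has at most $23$ involutions, all with $i\leq2$ and hence $\tau=0$. Thus $\nu\leq27$, no subgroup is large, $\beta\leq54/k^2$, and $\mu\leq42$. This is enough for $k\geq11$. If $k=7$, then $S_2$ is extraspecial, and at least six of the involutions come from elements with square $-1$, which have no eigenvectors. At most $42\cdot49+2\cdot64+27+2<7^4$ vectors are excluded.

If $k=5$, identify $X$ with the space of $2\times2$ matrices. We can enlarge $T$ to the group of order $128$ generated by $Q_8$ acting on the left and by the monomial group $C_4\wr C_2$ acting on the right. The group $Q_8$ has three orbits on the six lines of $\F_5^2$, and only $\pm1$ stabilize two lines from different orbits. So a matrix whose columns span lines from different orbits is regular, and we obtain three regular $T$-orbits. Conditions (F1) and (F3) exclude at most $4\cdot25+9<128$ vectors.

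\smallskip
{\itshape The case $e=3$.} Here $h=1$, $\lambda\leq27$, $\nu\leq13$, and at most $3$ subgroups are large. For $k=13,19$, at most $26k^{3/2}+3k^2+30k<k^3$ vectors are excluded. For $k\geq25$ the bound is
$$26k^{3/2}+3k^2+30kd+(\sqrt k+1)k^{3/2}+81k<k^3.$$
If $k=7$, then $|T|\leq2$ and $D_3\leqslant C_3\wr C_3$. The latter group has two regular orbits of size $81$, one of which is disjoint from $\Delta$ if $p=3$. This is more than enough.

\smallskip
{\itshape The case $e=2$.} Here $h=4$, $\lambda=3$, $\nu=4$, and no subgroup is large. If $k=7$ or $11$, then $T=Q_8$ acts freely on the nonzero vectors, and at most $2k+27<k^2$ vectors are excluded. For $k=13$ and $k=17$ we have $|T|=16$ and $|T|=64$. Counting in turn the non-regular vectors for $T$, the two orbits, (F1) and (F3), we exclude at most $73+32+25+9<13^2$ and $97+128+33+3<17^2$ vectors. If $d=1$ and $k\geq19$, the bound is $8k+8k+3k/2+k<k^2$. For $k=|K|=25$ and $k=|K|=49$, the three kinds give at most $139+200+200<25^2$ and $267+1568+392<49^2$. In the remaining cases $k\geq121$, and $12k\log_5k+4(\sqrt k+1)k+9k^{2/3}+8k<k^2$.
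\end{proof}

\section{Theorems \ref{thMain} and \ref{thLinear}}\label{sec5}

Let $H\leqslant\GL(V)$ be as in Theorem \ref{thLinear}, and let $M$ be the product of the groups $M_q$ of Proposition \ref{propOdd} over the odd primes $q\neq r$. In the first two subsections we assume that $r$ is odd and $M\neq1$, and we write $P=P_2$. Then $PM$ is a thin $r'$-group, and $C_V(M)=0$.

\subsection{Good decompositions}

Fix a chief series of $H$ through $M$, and let $L$ be the direct sum of its factors of odd order below $M$. Let $V=X_1\oplus\cdots\oplus X_s$ be a decomposition whose summands, called {\itshape blocks}, are permuted by $PM$. Suppose that each block comes with a thin $r'$-group $G^{(j)}\leqslant\GL(X_j)$ containing the group induced by $N_{PM}(X_j)$, and that $PM$ permutes these groups as it permutes the blocks. Unless we say otherwise, $G^{(j)}$ is the induced group itself.

We call the decomposition {\itshape good} if, for all $j$ and all $P_0\leqslant N_P(X_j)$, there are a quotient $\Sigma$ of the $P_0$-module $L$ and an element $\sigma\in\Sigma$ such that
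\begin{itemize}
\item the elements of $P_0$ that induce elements of $O_2(G^{(j)})$ centralize $\Sigma$;
\item $C_{P_0}(\sigma)$ induces a flexible subgroup of $G^{(j)}$, or else $X_j$ is $M$-invariant and $C_{P_0}(\sigma)$ induces a weakly flexible one.
\end{itemize}
To find quotients of $L$, take a $P_0$-invariant subnormal series of a $P_0$-invariant subgroup of $M$. By the Jordan--H\"older and Maschke theorems, the direct sum of any set of its elementary abelian factors of odd order is a quotient of $L$.

\begin{lemma}\label{lemGood}
If $V$ has a good decomposition, then Theorem \ref{thLinear} holds for $H$.
\end{lemma}
\begin{proof}
Let $B_j$ be the group of the elements of $N_P(X_j)$ that induce elements of $O_2(G^{(j)})$. Let $A_j=N_P(X_j)\cap B_1\cap\cdots\cap B_{j-1}$. Applying the definition to $P_0=A_j$, we get $\pi_j\colon L\to\Sigma_j$ and $\sigma_j\in\Sigma_j$. By coprime action we can choose successively $c_j\in[L,A_j]$ such that
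$$\pi_j(c_1+\cdots+c_j)\in\sigma_j+C_{\Sigma_j}(A_j).$$
Set $c=c_1+\cdots+c_s$. For $i>j$, the group $A_i\subseteq A_j\cap B_j$ centralizes $\Sigma_j$, so $\pi_j(c_i)=0$. Therefore
\begin{equation}\label{eqControl}
C_{A_j}(c)\subseteq C_{A_j}(\sigma_j)\qquad\text{for all } j.
\end{equation}

By Lemma \ref{lemStab}(ii), $I_2=C_P(c_0)\cap J$, where $c_0\in L$ and $J$ is the stabilizer of a tuple from the other chief factors of odd order. Set $I_2'=C_P(c)\cap J\in\I(P)$. For odd $q\neq r$, choose $I_q'\in\I(P_q)$ inside $D_q=P_q\cap M_q$. Now let the vectors $t_p$ be given. After a translation we may assume that $t_2=0$. Write $v=v_2$.

We choose the components $w_j$ of $w$ in rounds, always obeying the requirements of Lemma \ref{lemOdd}. We also keep track of a subgroup $T$, which at the start is $C_P(c)$. For every block $X_i$ treated in an earlier round, $T$ will lie in $B_i$ and fix the $i$-th component of $v$.

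In each round, let $X_j$ be the untreated block of least index. Its $T$-orbit consists of untreated blocks, and $N_T(X_j)\subseteq C_{A_j}(c)$. By (\ref{eqControl}) and conjugation, $N_T(X_i)$ is flexible on each block $X_i$ of this orbit, or weakly flexible if these blocks are $M$-invariant. Color $X_i$ by the $T$-orbit of $w_i$. By Lemmas \ref{lemDist}(i) and \ref{lemGame}, this coloring is distinguishing provided that each $w_i$ avoids two suitable orbits of $N_T(X_i)$. Flexibility lets us do so while satisfying (F2) for the $i$-th component of $v$ and the requirements of Lemma \ref{lemOdd}. Note that requirement (ii) there does not occur at an $M$-invariant block. Now replace $T$ by the stabilizer in $T$ of the sum of the components just chosen. The new $T$ stabilizes these blocks, and by (F2) it has the stated property.

At the end $w-t_q$ is regular for $D_q$, so $C_{I_q'}(w-t_q)=1$ for odd $q$. An element $g\in C_{I_2'}(w)$ lies in each of the successive groups $T$. So $g$ fixes $v$ and lies in $\bigcap B_j$. The elements of $PM$ that stabilize every $X_j$ and induce on it an element of $O_2(G^{(j)})$ form a normal $2$-subgroup of $PM$, and this subgroup centralizes $L$. Hence $g$ fixes $c_0$, and $g\in C_{I_2}(v)$.
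\end{proof}

A module for an $r'$-group always has a {\itshape primitive decomposition}. By this we mean a decomposition whose blocks are permuted by the group, each being irreducible and primitive for its stabilizer. If a normal subgroup $R$ fixes no nonzero vector, then $N_R(X)$ acts nontrivially on each block $X$, as otherwise a sum over an $R$-orbit would be a nonzero fixed vector.

\begin{lemma}\label{lemGeneric}
If $r$ is not a Fermat prime, or if $O_{2'}(M)\neq1$, then $V$ has a good decomposition.
\end{lemma}
\begin{proof}
Take a primitive decomposition for $PM$, and consider a block $X_j$. If $e>1$, we apply Proposition \ref{propSymp}. If $e=1$, we apply Lemma \ref{lemScalar}, taking for $\sigma$ a generator of $\Sigma=Z_0/\Phi(Z_0)$. The hypotheses of these results fail only if $r$ is a Fermat prime and $O_{2'}(G^{(j)})=1$, which is not the case here. In both cases $\Sigma$ is made of normal sections of $G^{(j)}$ of odd order. So it is centralized by $O_2(G^{(j)})$, and it is a quotient of $L$.

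It remains to consider $e=1$ and $|F|=7$. If $X_j$ is $PM$-invariant, weak flexibility suffices. Otherwise, merge the blocks in its orbit according to a minimal nontrivial $PM$-invariant equivalence relation, and apply Lemma \ref{lemSeven} with $\Sigma=0$.
\end{proof}

\subsection{Fermat characteristic}

When $r$ is a Fermat prime, a $2$-group can be transitive on the nonzero vectors of a line, and the primitive blocks may be too small. Here we need the full strength of Proposition \ref{propOdd}.

\begin{lemma}\label{lemSL}
If $r=5$, then $M$ does not induce $\SL_2(3)$ on all the irreducible $M$-submodules of $V$.
\end{lemma}
\begin{proof}
Suppose it does. Then $M=M_3$ embeds in a direct power of $\SL_2(3)$, and $O_3(H)=1$. Write $N=N_3$. Then $C_M(N)$ is a $2$-group, and $N/\Phi(N)$ is a sum of pairwise non-isomorphic $M$-modules $W_i$ of order $4$. Let $V_i\neq0$ be the sum of the irreducible $M$-submodules of $V$ for which the quotient $Q_8/Z(Q_8)$ of $N$ is isomorphic to $W_i$. If $x\in N$ maps to a nonzero element of $W_i$, then $x^2$ acts as $-1$ on $V_i$ and as $1$ on the other $V_j$. These squares form a basis, permuted by $H$, of an elementary abelian subgroup $Z\subseteq\Phi(N)$.

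Let $Q\in\Syl_3(H)$. By Lemma \ref{lemDist}(ii), the centralizer in $Q$ of some $z\in Z$ stabilizes all the $W_i$. If $y\in N/\Phi(N)$ has all its components nonzero, then $C_Q(z)\cap C_Q(y)=C_Q(N)$. Take $D\in\I(Q)$ inside $M$. By Lemma \ref{lemStab}(ii), $D=C_Q(n)\cap J$, where $n\in N$ and $J$ is the stabilizer of a tuple from the factors above $N$. By the same lemma, $C_Q(N)\cap J\in\I(Q)$. This $3$-group lies in $C_M(N)$, so it is trivial. Then $M_3=1$ by Proposition \ref{propOdd}(i), a contradiction.
\end{proof}

\begin{proposition}\label{propFermat}
If $r$ is a Fermat prime and $O_{2'}(M)=1$, then $V$ has a good decomposition.
\end{proposition}
\begin{proof}
It suffices to decompose one homogeneous $M$-component $Y$ from each $P$-orbit, invariantly under $N_{PM}(Y)$, and then to translate. Let $\overline M=N\rtimes Q$ be the group induced by $M$ on $Y$, where $N$ is a $2$-group and $Q$ is nilpotent of odd order. By Proposition \ref{propOdd}, $\Phi(N)$ is central in $\overline M$, hence cyclic, and $N/\Phi(N)$ is a sum of pairwise non-isomorphic nontrivial irreducible modules. Coprime action gives $\Phi(N)=N'$, of order at most $2$. So $N=B\times E$, where $B=[Z(N),\overline M]$ is elementary abelian and $E/N'$ is the unique invariant complement to $Z(N)/N'$. The group $E$ is trivial or extraspecial, and only the $3$-part of $Q$ acts on it nontrivially. Both $B$ and $E$ are normalized by $N_{PM}(Y)$.

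Let $Y=\bigoplus_{\omega\in\Omega}Y_\omega$ be the decomposition into eigenspaces of $B$. The group $Q$ is transitive on $\Omega$. The span of $E$ is a full matrix algebra over $\F_r$, of degree $e$ say. Since $\F_r^\times$ is a $2$-group, for each $g\in\overline M$ of odd order there is a unique unit $g_1$ of odd order in this algebra which acts on $E$ as $g$ does. The maps $g\mapsto g_1$ and $g\mapsto g_1^{-1}g$ are homomorphisms on $Q$. Let $R\leqslant\GL(Y_\omega)$ be the image of the stabilizer $Q_\omega$ under the second one. As $R$ commutes with $N$ on $Y_\omega$, it does not depend on the choice of $Q$. So $R$ is normalized by $N_{PM}(Y_\omega)$, and it is equivariantly a quotient of $N_M(Y_\omega)$.

Suppose that $R\neq1$. The algebra spanned by $N_M(Y_\omega)$ on $Y_\omega$ is simple, and $Z(R)$ lies in its center. So $Z(R)$ fixes no nonzero vector. Adjoin $Z(R)$ to the group induced by $N_{PM}(Y_\omega)$. The result is a thin group. Take a primitive decomposition of $Y_\omega$ for it, and let the $G^{(j)}$ be the groups induced by its block stabilizers. These have nontrivial normal subgroups of odd order, so the first paragraph of the proof of Lemma \ref{lemGeneric} applies. The modules $\Sigma$ are still quotients of $L$. Indeed, in Proposition \ref{propSymp} they are made of sections of $G^{(j)}/Z$, and $Z$ contains the image of $Z(R)$. In Lemma \ref{lemScalar}, each Sylow subgroup of $\Sigma$ has prime order and is a section of $N_M(X_j)$ or of $Z(R)$.

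From now on $R=1$. Then each irreducible $M$-submodule of $Y$ is absolutely irreducible and meets $Y_\omega$ in dimension $e$. The $M$-submodules of $Y$ correspond to the subspaces of an $\F_r$-space. If $r\geq5$, the number of decompositions of $Y$ into irreducible $M$-submodules is odd, by the Carter--Fong theorem. If $r=3$, the same holds for the decompositions into submodules of length $2$ and at most one of length $1$. So $N_P(Y)$ preserves such a decomposition. Let $X$ be one of its summands, and set $X_\omega=X\cap Y_\omega$. Note that $e=1$ if $r=3$.

\smallskip
{\itshape Case 1: $e>1$ and $(e,r)\neq(2,5)$.} We take the $X_\omega$ as blocks, and we adjoin all the elements $g_1$ to the induced groups. This gives thin groups $G\leqslant\GL(X_\omega)$ normalizing $E$. Irreducible $\F_2$-modules for a $3$-group are self-dual, because $2$ is a primitive root modulo all powers of $3$. As $E/Z(E)$ is multiplicity-free, it has no nonzero totally isotropic $G$-submodule. So an abelian normal subgroup of $G$ meets $\F_r^\times E$ in scalars. It then centralizes $E/Z(E)$, hence lies in $\F_r^\times E$, and so it consists of scalars. Thus $G$ is reduced, with parameters $(e,k)=(e,r)$. Proposition \ref{propSymp} applies, and $\Sigma=\overline Q/\Phi(\overline Q)$ is a quotient of $M$.

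\smallskip
In the other two cases we take $X$ itself as a block. It is $M$-invariant, so we only need weak flexibility. We have $|\Omega|>1$: this follows from $C_V(M)=0$ if $e=1$, and from Lemma \ref{lemSL} and Clifford's theorem if $(e,r)=(2,5)$. Let $P_0\leqslant N_P(X)$. We identify groups with their images in $\GL(X)$.

\smallskip
{\itshape Case 2: $e=1$ and $r\geq5$, or $(e,r)=(2,5)$.} Since $|\Omega|$ is odd, $P_0$ fixes some $\omega_0\in\Omega$. Let $\Gamma=\overline M/N$, and let $\Gamma_0$ be the stabilizer of $\omega_0$. As $\Gamma$ is nilpotent, there is a $P_0$-invariant series $\Gamma_0\lhd\Gamma_1\lhd\cdots\lhd\Gamma_n=\Gamma$ with nontrivial elementary abelian factors. Let $\Sigma$ be the top factor, let $0\neq\sigma\in\Sigma$, and set $T=C_{P_0}(\sigma)$.

The $\Gamma_{i-1}$-orbits in $\omega_0\Gamma_i\setminus\omega_0\Gamma_{i-1}$ correspond to the nonzero vectors of $\Gamma_i/\Gamma_{i-1}$. By coprime action, an element of $T$ centralizing all the factors is trivial on $\Omega$. If $|\Sigma|=3$, then $T$ centralizes $\Sigma$. So Lemma \ref{lemSubsets}, applied to each factor, shows that $T$ has at least three orbits of distinguishing subsets of $\Omega\setminus\{\omega_0\}$.

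We also need the following fact.
\begin{equation}\label{eqSign}
\text{If $g\in T$ is trivial on $X_\omega$ and fixes $\omega'$, then $g$ acts as $\pm1$ on $X_{\omega'}$.}
\end{equation}
By Glauberman's lemma there is $x\in\overline M$ with $\omega x=\omega'$ and $[g,x]\in N$. Since $E$ is faithful on $X_\omega$, both $g$ and $g^x$ centralize $E$. Hence $[g,x]\in Z(N)$ acts as $\pm1$ on $X_{\omega'}$, where $g^x$ is trivial. This proves (\ref{eqSign}).

On each $X_\omega$, the $q$-subgroups of the stabilizer act trivially for odd $q$, except that for $e=2$ the $3$-subgroups may induce a fixed-point-free group of order $3$. Choose $u_0\in X_{\omega_0}$ satisfying requirement (i) of Lemma \ref{lemOdd}, and such that $T_0=C_T(u_0)$ induces a group of order at most $e$ on $X_{\omega_0}$. For $e=2$ this is possible because $C_4\wr C_2$ has an orbit of size $16$ on $\F_5^2$. Two $T$-orbits meet the vectors with $\omega_0$-component $u_0$ in at most two $T_0$-orbits.

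Choose the other components $u_\omega$ in turn, each regular for $N_{T_0}(X_\omega)$. Color them by their $T_0$-orbits, and obey Lemma \ref{lemGame} (with $s=3$ and $b=2$) and Lemma \ref{lemOdd}. By (\ref{eqSign}), a subgroup of index at most $e$ of $N_{T_0}(X_\omega)$ acts as $\pm1$ on $X_\omega$. So at each step we exclude at most $1+2+1<r$ vectors if $e=1$, and at most $9+4+1+3<25$ vectors if $e=2$. The resulting $u$ satisfies (F1) and avoids the two given orbits. Its stabilizer in $T$ is trivial on every $X_\omega$ with $\omega\neq\omega_0$, and also on $X_{\omega_0}$ by (\ref{eqSign}). So $T$ is weakly flexible.

\smallskip
{\itshape Case 3: $r=3$.} We take $\Sigma=0$. By Proposition \ref{propOdd}, $Q$ is abelian, and the primes dividing $n=|Q|$ are Mersenne primes $q\geq7$. As $R=1$, the group $Q$ is regular on $\Omega$. By the Frattini argument we can choose $Q$ so that $BP_0=BP_1$ for a $2$-group $P_1$ normalizing $Q$. Let $P_1$ fix $\omega_0$. As $\dim X_{\omega_0}\leq2$, there are nonzero $y,y'\in X_{\omega_0}$ such that an element of $P_1$ stabilizing $\langle y\rangle$ and $\langle y'\rangle$ acts as $\pm1$ on $X_{\omega_0}$. For $\varepsilon\in\F_2^Q$ set
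$$u_\varepsilon=(-1)^{\varepsilon(1)}y'+\sum_{1\neq g\in Q}(-1)^{\varepsilon(g)}\,yg.$$
Through its signs on the $X_\omega$, the group $B$ is a submodule of the regular module $\F_2^Q$, which is multiplicity-free. Let $B^*$ be the sum of the constituents dual to those of $B$, and let $\pi$ be the projection onto $B^*$. By Proposition \ref{propOdd}(iv), $\pi$ kills $B$ and the constant functions, and $\dim B^*<n/2$.

If $bx\in BP_1$ maps $u_\varepsilon$ to $u_\delta$, then $x$ acts as $\pm1$ on $X_{\omega_0}$, and so $\pi(\delta)=\pi(\varepsilon)^x$. An element of $P_1$ stabilizing a constituent of $B^*$ is trivial on it, because $\Gamma\mathrm{L}_1(q+1)$ has odd order. Hence, by Lemma \ref{lemDist}(i), $P_1$ has at least three orbits of regular vectors on $B^*$. So there is a regular $z\in B^*$ such that no $u_\varepsilon$ with $\pi(\varepsilon)=z$ lies in two given $BP_1$-orbits. If $bx$ fixes such a $u_\varepsilon$, then $x$ centralizes $B^*$, and hence $Q$. Then $bx$ acts by a sign on each $X_\omega$, and $bx=1$.

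There are more than $2^{n/2}$ of these vectors $u_\varepsilon$. The groups $D_q$ in (F1) have in total at most $(n-1)/6$ subgroups of prime order. Each of them is semiregular on $\Omega$, so it fixes $u_\varepsilon-t_q$ for at most $2^{n/7}$ values of $\varepsilon$. Since $2^{n/7}(n-1)/6<2^{n/2}$, some $u_\varepsilon$ satisfies (F1). So $BP_1$, and hence $P_0$, is weakly flexible.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thLinear}]
Let $r$ be odd. If $M\neq1$, combine Lemmas \ref{lemGood} and \ref{lemGeneric} with Proposition \ref{propFermat}. If $M=1$, take $I_q'=1$ for odd $q$, $I_2'=I_2$ and $w=v_2+t_2$.

Let $r=2$. If at most one $M_q$ is nontrivial, we argue in the same way, with that prime in place of $2$. Otherwise choose $I_q'$ inside $D_q=P_q\cap M_q$, and consider only the primes with $M_q\neq1$. What is needed now is a case of \cite[Prop.~2.3]{HLRS26}; we give a direct argument based on the same tensor decomposition. It suffices to make each $w-t_q$ regular for $D_q$ on an irreducible summand $U$ of $V$ for $D=\prod D_q$.

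Over $K=\mathrm{End}_D(U)$ we have $U=\bigotimes U_q$, where $U_q$ is an absolutely irreducible $D_q$-module. Since $O_2(H)=1$, we have $1\neq O_q(H)\subseteq D_q$, and this subgroup fixes no nonzero vector. So $D_q$ acts nontrivially on $U_q$, and $q$ divides $|K|-1$. There are at least two such primes, so $K^\times$ is not a $q$-group, and $U_q$ has a regular vector $u_q$. Extend $u_q$ to a basis of $U_q$, and use the product basis of $U$. Choose the coordinate of $w$ at $\bigotimes u_q$ different from those of all the $t_q$. For each $q$, let $w$ agree with $t_q$ at the other basis vectors of $U_q\otimes\bigotimes_{p\neq q}u_p$. These conditions involve disjoint sets of coordinates. The projection of $w-t_q$ to this $D_q$-summand is a nonzero multiple of a regular vector, as required.
\end{proof}

\begin{remark}\label{remChange}
One cannot always take $I_p'=I_p$. Let $H=\Gamma\mathrm{L}_1(8)\wr C_7$ act on $\F_8^7$, and let $I_7=C_7\wr C_7$ and $I_3=C_3^7$. Let $v_7=(0,1,\ldots,1)$, and let $v_3$ be regular for $I_3$. If $C_{I_7}(w)\subseteq C_{I_7}(v_7)$, then $w$ has a zero coordinate, and so $C_{I_3}(w)\neq1$.
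\end{remark}

\begin{proof}[Proof of Theorem \ref{thMain}]
We index the data by the primes, set $J_p=P_p\cap Q_p^{g_p}\in\I(P_p)$, and argue by induction on $|G|$. Let $V$ be a minimal normal subgroup, an $r$-group say, and let $H=G/C_G(V)$. For $p\neq r$, apply Lemma \ref{lemStab}(ii) to a chief series through $V$ and $C_G(V)$. This gives
$$J_p=C_{P_p}(v_p)\cap S_p\cap\widehat I_p.$$
Here $v_p\in V$, the group $S_p$ is the stabilizer of a tuple from the factors between $V$ and $C_G(V)$, and $\widehat I_p$ is the preimage in $P_p$ of a Sylow intersection $I_p$ of $H$. Let $I_p'$ be given by Theorem \ref{thLinear}, with preimage $\widehat I_p'$ in $P_p$. By Lemma \ref{lemStab}(ii) again, the image of $S_p\cap\widehat I_p'$ in $G/V$ belongs to $\I(P_pV/V)$.

By induction there is $y\in G$ such that
$$D_p:=P_p\cap Q_p^yV\subseteq S_p\cap\widehat I_p'\qquad\text{for all } p\neq r,$$
and such that $P_r\cap Q_r^y\subseteq J_r$ if $r$ is one of our primes. By Lemma \ref{lemStab}(i), there are $t_p\in V$ with $P_p\cap Q_p^{yw}=C_{D_p}(w-t_p)$ for all $w\in V$. Take $w$ as in Theorem \ref{thLinear} and set $x=yw$. For $p\neq r$, the group $P_p\cap Q_p^x$ lies in $S_p$ and its image in $H$ lies in $C_{I_p}(v_p)$, so it is contained in $J_p$. Finally, $Q_r^x=Q_r^y$ because $V\subseteq Q_r^y$.
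\end{proof}

\begin{proof}[Proof of Corollary \ref{corNilp}]
For each prime $q$, embed the Sylow $q$-subgroups $A_q$ of $A$ and $B_q$ of $B$ in $P_q,Q_q\in\Syl_q(G)$. Then $A\cap B^x\subseteq\prod_q(A_q\cap Q_q^x)$, and (i) follows from Theorem \ref{thMain}. For (ii) we use a theorem of Isaacs \cite[Th.~A]{Isa99}: if a $q$-group $R$ acts faithfully on a $q'$-group, then some element has a stabilizer of order at most $|R|^{1/q}$. Apply this to the action of $A_qO_q(G)/O_q(G)$ on $O_{q'}(G/O_q(G))$. By Lemma \ref{lemStab}(i) we get $g_q\in G$ with $|(A_q\cap Q_q^{g_q})F/F|\leq|A_qF/F|^{1/q}$. Theorem \ref{thMain} replaces all the $g_q$ by a single element.
\end{proof}

\end{document}
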